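# A short proof of the Giesen–Topping theorem on Ricci flow of negatively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giesen and Topping proved that a possibly incomplete surface of uniformly negative curvature has a unique instantaneously complete Ricci flow, and gave sharp curvature bounds for it. We give a short proof of the whole theorem. Uniqueness follows from one integration by parts and one maximum-point argument for a time average. Existence and both curvature bounds follow from Dirichlet problems with one explicit boundary function. Beyond basic Riemannian geometry, we quote only uniformization and classical parabolic theory on a bounded Euclidean disc.

## 1. Introduction

We prove the following theorem of Giesen and Topping [GT1, Theorem 1.1]. Here $K$ denotes Gauss curvature.

**Theorem.** *Let $M$ be a surface without boundary, and let $g_0$ be a smooth, possibly incomplete metric on $M$ with $K[g_0]\le-\eta<0$. There is a unique smooth Ricci flow $g(t)$, $t\in[0,\infty)$, such that*

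- (i) *$g(0)=g_0$;*
- (ii) *$g(t)$ is complete for all $t>0$;*
- (iii) *the curvature is bounded above on each compact time interval in $[0,\infty)$;*
- (iv) *the curvature is bounded below on each compact time interval in $(0,\infty)$.*

*Moreover, $K[g(t)]\le-\dfrac{\eta}{1+2\eta t}$ for $t\ge0$, and $K[g(t)]\ge-\dfrac1{2t}$ for $t>0$.*

### Previous proofs

**Existence.** The construction in [GT1], which follows [T1], modifies $g_0$ to complete metrics of bounded curvature on subdiscs. It then applies Shi's existence theorem and maximum principles on complete noncompact manifolds. Giesen and Topping later treated arbitrary initial metrics [GT2].

Hsu [H] avoided Shi's theorem by using Dirichlet problems. That proof takes two successive limits and relies on Hui's theory of solutions with infinite boundary values. It also needs a separate argument for smoothness at $t=0$.

**Uniqueness.** The proof in [GT1] uses the maximality of the constructed flow, Yau's Schwarz lemma (proved by the Omori–Yau principle), and two parabolic comparison principles.

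Topping [T2] removed all curvature hypotheses. On the disc, his proof combines the maximal flow of [GT2], Chen's curvature estimate [C], Yau's Schwarz lemma, and an interior area estimate with a delicately chosen cut-off. Topping and Yin [TY] built on this, using potentials, to treat measures as initial data.

Huang and Peng [HP] recently proved uniqueness for Chern–Ricci flows in all dimensions. Their result for the unit ball, in complex dimension one, also gives the uniqueness above. They bound the potentials from both sides and then compare them, using noncompact maximum principles derived from Chen's localization method and Perelman's distance estimate.

### What is new

The proof has three steps.

1. **Completeness gives a lower barrier by an energy estimate** (Lemma 2). The set where a conformal metric on the disc lies below a bounded one has finite area, so a Lipschitz cut-off suffices. This replaces Yau's Schwarz lemma and the noncompact maximum principle for curvature.

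2. **The lower barrier alone gives uniqueness** (Lemma 3). The time average of the logarithm of the ratio of two flows is bounded by an explicit time-independent function on each smaller disc. This replaces the geometric comparison principle of [GT1] and the area estimate of [T2]. It needs no maximal solution and no a priori bound on potentials.

3. **One boundary function gives existence** (Proposition 5). It is compatible with the initial data and already satisfies the lower barrier and the inequalities that express both curvature bounds. The approximating solutions inherit all of these, and a single limit finishes the construction.

No step uses Laplacian comparison or any earlier theorem about Ricci flow. The uniqueness proof also uses neither (iii) nor the curvature of the initial metric on the disc.

Several underlying ideas are known. The reduction to the disc and the statement of the lower barrier come from [GT1]. The cut-off computation is the one in Yau's $L^p$ Liouville theorem [Y]. Integrating the logarithm of the volume form in time is the standard potential construction of Kähler–Ricci flow, as in [TY, HP]. The maximum principle for $u_t/u$ is of Aronson–Bénilan type, and Hsu [H] applied it to Dirichlet approximations to get the upper curvature bound.

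## 2. Preliminaries

Let $D_r=\{z\in\mathbb C:|z|<r\}$ and $D=D_1$. The operators $\Delta$ and $\nabla$, and all area integrals, are Euclidean.

On a surface the Ricci flow is $\partial_tg=-2Kg$, so it preserves the conformal class. For $g=u|dz|^2$ we have $K=-\Delta\log u/(2u)$, and the flow becomes

$$u_t=\Delta\log u. \tag{1}$$

A *solution* means a positive solution of (1). Solutions on $D\times[0,T]$ are smooth, including at $t=0$. We say that $u$ has one of the properties (i)–(iv) if $u|dz|^2$ does.

Put $\tau=1/(2\eta)$. The hypothesis on $g_0=u_0|dz|^2$ reads

$$\tau\Delta\log u_0\ge u_0. \tag{2}$$

Since $u_t/u=-2K$, the two curvature bounds in the Theorem read

$$t\,u_t\le u\le(t+\tau)\,u_t. \tag{3}$$

On $D_r$ define

$$h_r=\frac{8r^2}{(r^2-|z|^2)^2},\qquad\text{so that}\qquad \Delta\log h_r=h_r,$$

and write $h=h_1$. The function $h_r$ tends to infinity at $\partial D_r$ and is strictly decreasing in $r$. The metric $h|dz|^2$ is twice the Poincaré metric, so it is complete.

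**Lemma 1** (Ahlfors [A]). *Let $s>0$, and let $\alpha,\beta$ be positive $C^2$ functions on $D_r$ with*

$$s\Delta\log\alpha\ge\alpha,\qquad s\Delta\log\beta\le\beta,\qquad \limsup_{|z|\to r}\alpha/\beta\le1 .$$

*Then $\alpha\le\beta$.*

*Proof.* Otherwise $\log(\alpha/\beta)$ has a positive interior maximum, at which $0\ge s\Delta\log(\alpha/\beta)\ge\alpha-\beta>0$. ∎

For existence we need two classical facts on a compact cylinder $Q=\overline{D_r}\times[0,T]$. Its parabolic boundary is $(\overline{D_r}\times\{0\})\cup(\partial D_r\times[0,T])$.

**(P1) Dirichlet problem.** *Let $b$ be smooth and positive on $Q$, with $b_t=\Delta\log b$ on $\partial D_r\times\{0\}$. Then (1) has a positive solution $u\in C^{2,1}(Q)$ equal to $b$ on the parabolic boundary.*

This is [LSU, Ch. V, Theorem 6.1] applied to the uniformly parabolic equation $u_t=\Delta\Phi(u)$. Here $\Phi:\mathbb R\to\mathbb R$ is smooth, equals $\log$ near $[\min b,\max b]$, and has derivative between two positive constants. The maximum principle keeps $u$ in $[\min b,\max b]$, so $u$ solves (1).

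**(P2) Local estimates.** *Let $u\in C^{2,1}(Q)$ solve (1), with $\Lambda^{-1}\le u\le\Lambda$ and smooth initial value $u_0$. Then $u$ is smooth on $D_r\times[0,T]$. For $\rho<r$, each derivative of $u$ is bounded on $\overline{D_\rho}\times[0,T]$ in terms of its order and $\rho,r,T,\Lambda,u_0$.*

This is the Hölder estimate [LSU, Ch. III, §10] for $u_t=\operatorname{div}(u^{-1}\nabla u)$, followed by the Schauder bootstrap [LSU, Ch. IV, §§5, 10] for $(\log u)_t=u^{-1}\Delta\log u$. Both hold up to $t=0$ away from the lateral boundary.

## 3. Uniqueness on the disc

**Lemma 2.** *If a solution $v$ on $D\times[0,T]$ satisfies* (ii) *and* (iv)*, then $v\ge th$.*

*Proof.* Fix $\varepsilon\in(0,T)$ and $R>1$, and work on $D\times(\varepsilon,T]$. There (iv) gives $v_t\le Cv$ for some $C\ge0$, and hence $v(\cdot,T)\le e^{CT}v(\cdot,t)$.

The function $U=(t-\varepsilon)h_R$ is a bounded solution on this set, with $U_t>0$. Put $q=\max\{\log(U/v),0\}$. Since $x^2\le e^x$ for $x\ge0$, we have $q^2v\le U$. Where $q>0$,

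$$vq_t=\frac vU\,U_t-v_t\le U_t-v_t=\Delta\log(U/v). \tag{4}$$

Let $d$ be the distance from $0$ in the complete metric $v(\cdot,T)|dz|^2$. For $L>0$, the function $\chi=\max\{1-d/L,0\}$ is Lipschitz and has compact support in $D$. Almost everywhere,

$$|\nabla\chi|^2\le L^{-2}v(\cdot,T)\le e^{CT}L^{-2}v(\cdot,t).$$

Set $E(t)=\int_D\chi^2q^2v$. Since $q^2$ is $C^1$, we may differentiate under the integral. Using (4) and integrating by parts,

$$
\begin{aligned}
E'-CE&\le2\int_D\chi^2q\,\Delta\log(U/v)\\
&=2\int_D\Big(q^2|\nabla\chi|^2-|\nabla(\chi q)|^2\Big)
\le\frac{2e^{CT}}{L^2}\int_DU\le\frac A{L^2},
\end{aligned}
$$

where $A$ is independent of $L$ and $t$.

For $t$ close to $\varepsilon$ we have $U<v$ on the support of $\chi$, so $E(t)=0$. Therefore $E\le ATe^{CT}L^{-2}$ on $(\varepsilon,T]$. As $L\to\infty$ we have $\chi\uparrow1$, so $q\equiv0$. Thus $v\ge(t-\varepsilon)h_R$. Let $\varepsilon\downarrow0$ and $R\downarrow1$. ∎

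**Lemma 3.** *Let $u,v$ be solutions on $D\times[0,T]$ with the same initial value, and suppose $v\ge th$. Then*

$$m(z,t):=\frac1t\int_0^t\log\frac{u(z,s)}{v(z,s)}\,ds\le0\qquad\text{on }D\times(0,T].$$

*Proof.* The function $m$ extends continuously by $0$ to $t=0$. From (1) and the definition of $m$,

$$t\Delta m=u-v,\qquad m+t\,m_t=\log(u/v). \tag{5}$$

Fix $r<1$. We claim that $m\le\log(h_r/h)$ on $D_r\times[0,T]$.

The difference $m-\log(h_r/h)$ is negative at $t=0$ and tends to $-\infty$ at $\partial D_r$, uniformly in $t$. If the claim fails, this difference has a positive maximum at a point of $D_r\times(0,T]$. At that point

$$m_t\ge0,\qquad \Delta m\le\Delta\log(h_r/h)=h_r-h .$$

By (5), the first inequality gives $\log(u/v)\ge m>\log(h_r/h)$. Since $h_r>h$ and $v\ge th$, we get

$$t(h_r-h)\ \ge\ t\Delta m\ =\ u-v\ >\ v\Big(\frac{h_r}h-1\Big)\ \ge\ t(h_r-h).$$

This contradiction proves the claim. Now let $r\uparrow1$. ∎

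**Corollary 4.** *Two solutions on $D\times[0,T]$ that satisfy* (ii) *and* (iv) *and have the same initial value are equal.*

*Proof.* By Lemma 2, both solutions $u,v$ are at least $th$. Lemma 3 therefore applies in both orders and gives $m\equiv0$. By (5), $u=v$. ∎

## 4. Existence on the disc

**Proposition 5.** *Let $u_0$ be a smooth positive function on $D$ satisfying (2). Then there is a solution $u$ on $D\times[0,\infty)$ with initial value $u_0$ that satisfies (3) and $u\ge th$.*

*Proof.* On $D\times[0,\infty)$ define the smooth positive function

$$b=\sqrt{u_0^2+t^2h^2}+t\,\Delta\log u_0 .$$

We have $b\ge th$. At $t=0$ we have $b=u_0$ and $b_t=\Delta\log u_0$. Moreover $b$ satisfies the inequalities (3), because

$$0<b-tb_t=\frac{u_0^2}{\sqrt{u_0^2+t^2h^2}}\le u_0\le\tau\Delta\log u_0\le\tau b_t .$$

For $0<r<1$ let $Q_r=\overline{D_r}\times[0,(1-r)^{-1}]$. By (P1) there is a solution $u=u^{(r)}\in C^{2,1}(Q_r)$ equal to $b$ on the parabolic boundary. By (P2) it is smooth for $|z|<r$. We also have $u_t=b_t$ on the parabolic boundary: on the side we differentiate $u=b$, and on the bottom we use (1). So $u$ satisfies (3) on the parabolic boundary.

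Put $p=u_t/u$, which is continuous on $Q_r$. Differentiating $up=\Delta\log u$ in time gives $p_t=u^{-1}\Delta p-p^2$. Hence, for any constant $c$, the function $w=(t+c)p-1$ solves

$$w_t=u^{-1}\Delta w-p\,w .$$

This is a linear parabolic equation with bounded coefficients on a compact cylinder. On the parabolic boundary, $w\le0$ if $c=0$, and $w\ge0$ if $c=\tau$. By the weak maximum principle these signs persist. Thus (3) holds throughout $Q_r$.

In particular $u_t>0$, so $u\ge u_0$. By (1), we can also write (3) as

$$t\,\Delta\log u\le u\le(t+\tau)\,\Delta\log u .$$

At each time $t>0$, apply Lemma 1 with $(\alpha,\beta,s)=(th,\,u,\,t)$ and with $(\alpha,\beta,s)=(u,\,(t+\tau)h_r,\,t+\tau)$. The boundary conditions hold because $u=b\ge th$ on $\partial D_r$ and $h_r\to\infty$ there. We obtain

$$\max\{u_0,\,th\}\le u^{(r)}\le(t+\tau)h_r ,$$

which extends to $t=0$ by continuity.

On every compact subset of $D\times[0,\infty)$, these are positive upper and lower bounds that are uniform as $r\uparrow1$. By (P2) and the Arzelà–Ascoli theorem, some sequence $u^{(r_j)}$ with $r_j\uparrow1$ converges smoothly on compact subsets of $D\times[0,\infty)$. The limit is a solution with initial value $u_0$, and it inherits (3) and the bound $u\ge th$. ∎

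## 5. Proof of the Theorem

We may assume that $M$ is connected. By uniformization, its universal cover with the lifted metric is conformal to $S^2$, $\mathbb C$ or $D$.

In the first two cases the cover contains a conformal copy of $\mathbb C$, on which the conformal factor $u_0$ satisfies (2). Lemma 1 then gives $u_0(0)\le\tau h_r(0)=8\tau/r^2$ for every $r>0$, which is impossible. So the cover is $D$, and the lifted metric $u_0|dz|^2$ satisfies (2).

*Uniqueness.* A flow on $M$ satisfies (i)–(iv) if and only if its lift does. Two such flows therefore agree, by Corollary 4 applied to their lifts on each interval $[0,T]$.

*Existence.* Let $\tilde g(t)=u(\cdot,t)|dz|^2$ be the flow from Proposition 5. It is complete for $t>0$ because $u\ge th$. By (3) it satisfies both stated curvature bounds, and hence (iii) and (iv).

Let $\gamma$ be a deck transformation, possibly orientation-reversing. Then $\gamma^*\tilde g(t)$ is a Ricci flow with the same initial metric, so it is conformal to $|dz|^2$. It also satisfies (ii) and (iv). Corollary 4 gives $\gamma^*\tilde g(t)=\tilde g(t)$. Hence $\tilde g(t)$ descends to a flow on $M$ with all the required properties. ∎

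**Remark.** The brevity of the uniqueness proof does not depend on assuming (iv). Chen [C, Corollary 2.3] proved that every complete Ricci flow on a surface, defined on $[\varepsilon,T]$, satisfies $K\ge-1/(2(t-\varepsilon))$ for $t>\varepsilon$. Thus (ii) implies (iv). If one quotes this estimate, as [T2] does, then Corollary 4 gives uniqueness of instantaneously complete flows from *any* smooth conformal metric on the disc, with no curvature assumptions. This is the case of Topping's theorem for which the interior area estimate of [T2] was developed. Chen's estimate is not used in the proof of the Theorem.
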